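# An elementary proof of local well-posedness for the periodic KP-II equation below $L^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herr, Schippa and Tzvetkov proved that the KP-II equation is locally well-posed in $H^{s,0}(\mathbb T^2)$ for $s>-1/90$, using $\ell^2$-decoupling and energy estimates on frequency-dependent time intervals. We give a short proof based on two elementary counting lemmas and the contraction principle. It covers the larger range $s>-1/20$ and shows that the flow map is analytic.

## 1. Introduction

We consider the KP-II equation
$$
\partial_tu+\partial_x^3u+\partial_x^{-1}\partial_y^2u=u\,\partial_xu,\qquad u(0)=u_0, \tag{1}
$$
on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. As usual, data and solutions have mean zero in $x$, so their frequencies lie in $\Gamma=(\mathbb Z\setminus\{0\})\times\mathbb Z$. We write $H^{s,0}$ for the space of such distributions with $|\xi|^s\hat u_0(\xi,\eta)\in\ell^2(\Gamma)$.

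**Known results.** Bourgain [1] proved that (1) is globally well-posed for real data in $L^2(\mathbb T^2)$, and that higher Sobolev regularity persists. Herr, Schippa and Tzvetkov [7] proved local well-posedness for $s>-1/90$: Bourgain's flow has a unique continuous extension to balls of $H^{s,0}$, for a time depending on the radius. To our knowledge this is the best previous result, and theirs is the only previous proof below $L^2$.

Their proof combines the Guth–Maldague–Oh decoupling theorem [6], semiclassical and bilinear Strichartz estimates, the short-time spaces of [10], energy estimates for solutions and for differences, and frequency envelopes. They ask whether (1) can be solved below $L^2$ by Picard iteration [7, Remark 5.1].

In the negative direction, the flow map is not $C^3$ for $s<-1/4$ (see [7], following [5]). For $s<0$, weak solutions in $C_tH^{s,0}$ are not unique [11], so uniqueness requires an auxiliary class.

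**Theorem 1.** *Let $s>-1/20$ and $R>0$. There is $T=T(s,R)>0$ such that the following holds on the ball $\|u_0\|_{H^{s,0}}\le R$.*

*(a) Equation (1) has a unique solution in the space $X_T\subset C([-T,T];H^{s,0})$ defined in Section 5. It is real if $u_0$ is real.*

*(b) The map $u_0\mapsto u\in X_T$ is Lipschitz and analytic.*

*(c) If $u_0$ is real and belongs to $L^2$, then $u$ is Bourgain's solution. Hence, for $s<0$ and real data, the map in (b) is the unique continuous extension of Bourgain's flow.*

**What is new.** Theorem 1 contains the main theorem of [7], enlarges its range, and answers the question above. The proof uses no decoupling, short-time spaces, energy estimates or frequency envelopes. It is self-contained apart from textbook facts. Bourgain's theorem is needed only for (c).

The new ingredient is a power saving in the count of resonant quadruples with $x$-frequencies $K\le N$ (Proposition 2). The standard bound is $K$, which corresponds to $s=0$. We obtain $K^{9/10}$ by two arguments.

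- If $N\le K^{7/5}$, we count lattice points near the resonance curve using third divided differences.
- If $N\ge K^{7/5}$, the dispersion relation is almost linear at the high frequency. This confines the low frequencies to a thin annulus, and two translates of a thin annulus have small intersection.

**Credits.** The Fourier restriction spaces, the modulation weight, and the use of the resonance identity and Galilean invariance are due to Bourgain [1]. Divided differences are a classical tool for counting lattice points near a curve; see Huxley and Sargos [9]. The annulus argument combines Córdoba–Fefferman biorthogonality [2, 3], which [7] uses in a different way, with orthogonality in the time frequency in the spirit of [8]. Lemma 7 is standard; compare [4].

**Notation.** The numbers $K,N,N_j,L,L_j$ belong to $\{1,2,4,\dots\}$, and $\langle\sigma\rangle=1+|\sigma|$. A *column* is a set of frequencies with the same first coordinate. For $a=(\xi,\eta)\in\Gamma$, the dispersion relation and the *slope* are
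$$
\omega(a)=\xi^3-\eta^2/\xi,\qquad \theta_a=\eta/\xi .
$$
If $a=(\xi,\eta)$, $b=(k,m)$ and $n=\xi+k\neq0$, direct computation gives
$$
\omega(a+b)-\omega(a)-\omega(b)=\frac{\xi k}{n}\Big(3n^2+(\theta_a-\theta_b)^2\Big)=3n\xi k+\frac{n}{\xi k}\,(m-k\theta_{a+b})^2. \tag{2}
$$

## 2. Counting resonant quadruples

Let $K\le N\le M$, let $J\subset\mathbb R$ be an interval of length $M$, and put
$$
A=\{a=(\xi,\eta)\in\Gamma: N\le\xi<2N,\ \theta_a\in J\},\qquad
B=\{b=(k,m)\in\Gamma: K\le k<2K,\ \theta_b\in J\}.
$$
A *quadruple* consists of $a,a'\in A$ and $b,b'\in B$ such that
$$
a+b=a'+b',\qquad |\omega(a)+\omega(b)-\omega(a')-\omega(b')|\le1 .
$$
For nonnegative $f\in\ell^2(A)$ and $g\in\ell^2(B)$, let
$$
E(f,g)=\sum_{\text{quadruples}}f(a)g(b)f(a')g(b').
$$

**Proposition 2.** $E(f,g)\lesssim (M/N)^{1/2}K^{9/10}\,\|f\|_2^2\|g\|_2^2$.

We prove this after two lemmas.

### 2.1. Lattice points near the resonance curve

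**Lemma 3.** *For $p\in A+B$ and $\tau\in\mathbb R$, let*
$$
\mathcal C=\{b\in B:\ p-b\in A,\ |\omega(p-b)+\omega(b)-\tau|\le1\}.
$$
*(i) Any $r$ columns contain $O(r+K^{1/2})$ points of $\mathcal C$ in total.*

*(ii) $\#\mathcal C\lesssim K^{2/3}M^{1/6}$.*

*Proof.* Let $n$ be the first coordinate of $p$. By (2), each $(k,m)\in\mathcal C$ satisfies
$$
|(m-k\theta_p)^2-P(k)|\le 2K,\qquad P(x)=x(n-x)\Big(\frac{\omega(p)-\tau}{n}-3x(n-x)\Big). \tag{3}
$$
The quartic $P$ has leading coefficient $-3$ and roots $0,n,\zeta_1,\zeta_2\in\mathbb C$. The set $U=\{x\in\mathbb R:P(x)>0\}$ consists of at most two intervals. Put $h=\sqrt P$ on $U$.

Differentiating $h^2=P$ four times gives $2hh''''+8h'h'''+6(h'')^2=-72$. Therefore
$$
(h^4h''')'\le-36h^3. \tag{4}
$$
In particular, $h'''$ has at most two zeros in $U$. Let $Z$ consist of these zeros and the real parts of the roots of $P$. Then $\#Z\le6$ and $0\in Z$. Put $d(x)=\operatorname{dist}(x,Z)$. We claim that
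$$
\frac{d(x)}{h(x)}\lesssim|h'''(x)|\lesssim\frac{h(x)}{d(x)^3},\qquad x\in U\setminus Z. \tag{5}
$$

Factoring $P$ shows that $|(\log h)^{(j)}|\lesssim d^{-j}$ for $j=1,2,3$. This gives the upper bound. It also shows that $h$ varies by a bounded factor on any interval $I\subset U$ with $|I|\lesssim\inf_I d$.

For the lower bound, note that the interval $[x-d(x)/2,\,x+d(x)/2]$ lies in $U$. On it, $h\sim h(x)$ and $h'''$ has constant sign. Integrate (4) over the right half if this sign is positive, and over the left half otherwise. The result is $h(x)^4|h'''(x)|\gtrsim h(x)^3d(x)$, which proves (5).

*Proof of (i).* There are $O(1)$ columns with $d(k)<1$. By (3), each contains $O(K^{1/2})$ points of $\mathcal C$.

If $(k,m)\in\mathcal C$ and $d(k)\ge1$, then
$$
|P(k)|=3k(n-k)|k-\zeta_1||k-\zeta_2|\ge3K^2.
$$
Since $P(k)\ge-2K$ by (3), it follows that $k\in U$ and $h(k)\ge K$. Hence
$$
\big||m-k\theta_p|-h(k)\big|\le \frac{2K}{h(k)}\le2. \tag{6}
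$$
So each column with $d(k)\ge1$ contains $O(1)$ points of $\mathcal C$. This proves (i).

*Proof of (ii).* By (i), it suffices to count the columns with $d(k)\ge1$ that meet $\mathcal C$. These satisfy $d(k)\le k<2K$.

Fix a dyadic $\Delta\in[1,K]$. The set $\{x\in U:\Delta\le d(x)<2\Delta\}$ is a union of $O(1)$ intervals of length $O(\Delta)$. Let $I$ be one of them that contains such a column. On $I$ we have $h\sim F$ for a constant $F$. The slope $\theta_p$ is a convex combination of two slopes in $J$, so $|m-k\theta_p|\le 2KM$ on $B$. Thus (6) gives $F\lesssim KM$.

Fix a sign $\pm$. Let $k_1<\dots<k_r$ be the integers in $I$ for which there is a point $(k_i,m_i)\in\mathcal C$ with $\pm(m_i-k_i\theta_p)\ge0$. Put $G=\lceil C_0(K/\Delta)^{1/3}\rceil$, where $C_0$ is a large constant.

For $i\le r-3G$, take the four points $(x_j,y_j)=(k_{i+jG},m_{i+jG})$, $0\le j\le3$, and form their third divided difference
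$$
D=\sum_{j=0}^3\frac{y_j}{\prod_{l\ne j}(x_j-x_l)}.
$$
The third divided difference of a linear function is zero, and that of $h$ equals $h'''(x)/6$ for some $x\in I$. The $x_j$ are $G$-separated, so (6) yields
$$
\Big|\pm D-\frac{h'''(x)}6\Big|\lesssim\frac{K}{FG^3}\le\frac{\Delta}{C_0^3F}.
$$
For $C_0$ large, (5) now implies $0<|D|\lesssim F/\Delta^3$.

Thus $D\prod_{j<l}(x_l-x_j)$ is a nonzero integer, and so $|D|(x_3-x_0)^6\ge1$. This means that
$$
k_{i+3G}-k_i\gtrsim\Delta^{1/2}(KM)^{-1/6}.
$$
Since $|I|\lesssim\Delta$, we conclude that
$$
r\lesssim G\Delta^{1/2}(KM)^{1/6}\lesssim K^{1/2}M^{1/6}\Delta^{1/6}.
$$
Summing over the signs, the intervals $I$ and the dyadic $\Delta\le K$ proves (ii). ∎

### 2.2. Separated frequencies

**Lemma 4.** *Let $H=(M/N)(K+K^3/N)^{1/2}$. Then $E(f,g)\lesssim(KH)^{1/2}\|f\|_2^2\|g\|_2^2$.*

*Proof.* **Step 1: localization to an annulus.** Every quadruple satisfies $|\xi-\xi'|=|k-k'|<K$ and
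$$
\xi'(\theta_{a'}-\theta_a)=k(\theta_b-\theta_a)-k'(\theta_{b'}-\theta_a)=O(KM).
$$
Tile the $(\xi,\theta)$-plane by rectangles $Q$ of size $K\times KM/N$. If $Q^*$ is a sufficiently large fixed dilate of $Q$, then
$$
E(f,g)\le\sum_QE(f1_{Q^*},g),\qquad \sum_Q\|f1_{Q^*}\|_2^2\lesssim\|f\|_2^2.
$$
We may therefore assume that $f$ is supported in one $Q^*$. From now on we consider only quadruples in the supports of $f$ and $g$.

Let $\xi_0$ and $\theta_0$ be the first coordinate and the slope of one point of $\operatorname{supp}f$. Apply the shear $(\xi,\eta)\mapsto(\xi,\eta-\theta_0\xi)$ to all frequencies. It subtracts $\theta_0$ from all slopes and changes $\omega$ by a linear function, so it preserves the relations defining quadruples. Points in a column remain $1$-separated. In the new coordinates,
$$
|\xi-\xi_0|\lesssim K,\qquad|\theta_a|\lesssim KM/N,\qquad|\theta_b|\le M,\qquad |m|\le 2KM.
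$$

Put $c=\sqrt3\,\xi_0\sim N$. Since $K^3\le NK^2\le K^2M^2/N$, we have
$$
\omega(a)=\xi_0^3+c^2(\xi-\xi_0)+O(K^2M^2/N),\qquad\omega(b)=-k\theta_b^2+O(K^2M^2/N).
$$
As $\xi-\xi'=k'-k$, every quadruple therefore satisfies
$$
|\phi(b)-\phi(b')|\lesssim H^2/K,\qquad\text{where }\ \phi(b)=k(1+\theta_b^2/c^2). \tag{7}
$$
Localizing $g$ as we localized $f$, we may assume that $|\phi-2\rho|\lesssim H^2/K$ on $\operatorname{supp}g$, for some $\rho\in\mathbb R$.

Associate to $b$ the point $z=(z_1,z_2)=(k-\rho,\,m/c)$, and likewise $z'$ to $b'$. Since $|z|^2-\rho^2=k(\phi(b)-2\rho)$, both points lie in an annulus:
$$
|z|^2=\rho^2+O(H^2),\qquad|z'|^2=\rho^2+O(H^2). \tag{8}
$$

**Step 2: degenerate quadruples.** Call a quadruple *degenerate* if $|z_1-z_1'|\le C_1H$ or $|z_1+z_1'|\le C_1H$, where $C_1$ is a large constant.

Given $(a,b)$, this condition confines $b'$ to $O(\min(H,K))$ columns. Since $H\ge K^{1/2}$, Lemma 3(i), applied in the original coordinates, leaves $O(\min(H,K))$ choices of $b'$. By Cauchy–Schwarz and symmetry, the degenerate quadruples contribute at most
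$$
\sum_{\text{degenerate}}f(a)^2g(b)^2\lesssim(KH)^{1/2}\|f\|_2^2\|g\|_2^2 .
$$

**Step 3: the remaining quadruples.** We may assume $H\le K$, since otherwise every quadruple is degenerate. We claim that nondegenerate quadruples satisfy
$$
|\theta_a-\theta_{a'}|>1,\qquad|\theta_b-\theta_{b'}|>1. \tag{9}
$$

If the first inequality fails, then $|m-m'|=|\xi\theta_a-\xi'\theta_{a'}|\lesssim N+K^2M/N$. Hence
$$
|z_2^2-z_2'^2|\lesssim N^{-2}KM(N+K^2M/N)\le H^2,
$$
and (8) gives $|z_1^2-z_1'^2|\lesssim H^2$. If the second inequality fails, then (7) gives
$$
|z_1-z_1'|=|k-k'|\lesssim H^2/K+KM/N^2\lesssim H^2/K\le H.
$$
In either case the quadruple is degenerate when $C_1$ is large. This proves (9).

Now fix $(b,b')$, and hence $e=a'-a$. On each column, $\omega(a+e)-\omega(a)$ is a polynomial in $\eta$ of degree at most two, with derivative $2(\theta_a-\theta_{a'})$. Its value must lie in a fixed interval of length $2$. By (9), each column contains $O(1)$ admissible points $a$. So there are $O(K)$ choices of $a$.

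Next fix $(a,a')$. By the same argument, each column contains $O(1)$ admissible points $b$. We show that only $O(H)$ columns occur. The vector $v=z-z'$ is fixed, and $|v|\ge H$. By (8), the vector $w=z+z'$ satisfies
$$
w\cdot v=O(H^2),\qquad|w|^2=4\rho^2-|v|^2+O(H^2).
$$
The first relation shows that the component of $w$ along $v$ is $O(H)$. The second then determines the square of the perpendicular component up to $O(H^2)$. Thus $z=(v+w)/2$ lies in one of two discs of radius $O(H)$. So there are $O(H)$ choices of $k$, and hence of $b$.

By Cauchy–Schwarz, the nondegenerate quadruples contribute at most
$$
\Big(\sum_{\text{nondeg.}} f(a)^2f(a')^2\Big)^{1/2}\Big(\sum_{\text{nondeg.}} g(b)^2g(b')^2\Big)^{1/2}\lesssim H^{1/2}\|f\|_2^2\;K^{1/2}\|g\|_2^2 .
$$
This completes the proof. ∎

*Proof of Proposition 2.* If $N\le K^{7/5}$, then Cauchy–Schwarz and Lemma 3(ii) give
$$
E(f,g)\le\sum_{\text{quadruples}}f(a)^2g(b)^2\lesssim K^{2/3}M^{1/6}\|f\|_2^2\|g\|_2^2,
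$$
and $K^{2/3}M^{1/6}\le(M/N)^{1/6}K^{9/10}$. If $N\ge K^{7/5}$, we use Lemma 4 and
$$
(KH)^{1/2}=(M/N)^{1/2}(K^3+K^5/N)^{1/4}\lesssim(M/N)^{1/2}K^{9/10}.
$$
This proves the proposition. ∎

## 3. A trilinear estimate

For functions on $\mathbb R\times\mathbb T^2$, let $\hat u(\tau,a)$ be the space-time Fourier transform, and let $\sigma=\tau-\omega(a)$ be the modulation. Let $P_N$ be the Fourier projection to $N\le|\xi|<2N$. Let $P_{N,L}$ be the projection to $N\le|\xi|<2N$, $L\le\langle\sigma\rangle<2L$. Since $\omega$ is odd, these projections commute with complex conjugation.

**Lemma 5.** *For each $\alpha\in(\frac9{20},\frac12)$ there is $\varepsilon\in(0,\frac1{16})$ with the following property. Let $u_j=P_{N_j,L_j}u_j\in L^2$ for $j=1,2,3$, with $L_3\ge L_1,L_2$. Put*
$$
N=\max_jN_j,\qquad K=\min_jN_j,\qquad\lambda=\frac{L_3}{N^2K}.
$$
*Then $\int u_1u_2u_3=0$ unless $\lambda\gtrsim1$, and*
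$$
\Big|\int_{\mathbb R\times\mathbb T^2} u_1u_2u_3\Big|\lesssim\lambda^{1/8}\min(N_1,N_2)^\alpha(L_1L_2)^{\frac12-2\varepsilon}\prod_{j=1}^3\|u_j\|_2 .
$$

*Proof.* We may assume $N_2\le N_1\sim N$. If three frequencies $(\tau_j,a_j)\in\operatorname{supp}\hat u_j$ sum to zero, then (2) gives
$$
L_3\gtrsim|\sigma_1+\sigma_2+\sigma_3|\gtrsim K\big(N^2+(\theta_{a_1}-\theta_{a_2})^2\big).
$$
Hence $\lambda\gtrsim1$, and $|\theta_{a_1}-\theta_{a_2}|\le M/2$ for a fixed $M\ge N$ with $M\sim\lambda^{1/2}N$.

Decompose $u_1$ and $u_2$ by slope into intervals of length $M/2$. Only equal or adjacent intervals interact. By Cauchy–Schwarz, it suffices to bound $\|u_1u_2\|_2$ when all slopes lie in one interval $J$ of length $M$.

Split each factor according to the sign of $\xi$. Conjugating a factor reverses this sign and changes neither the slopes nor $\|u_1u_2\|_2$. So we may assume $\xi>0$ for both factors. We prove two bounds:
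$$
\|u_1u_2\|_2\lesssim\lambda^{1/8}N_2^{9/20}(L_1L_2)^{1/2}\|u_1\|_2\|u_2\|_2, \tag{10}
$$
$$
\|u_1u_2\|_2\lesssim N_2^{3/4}(L_1L_2)^{3/8}\|u_1\|_2\|u_2\|_2. \tag{11}
$$

For (10), suppose first that the modulation of each factor lies in an interval of length $1/2$. Put $f(a)=\|\hat u_1(\cdot,a)\|_{L^2}$ and $g(b)=\|\hat u_2(\cdot,b)\|_{L^2}$. The convolution $\hat u_1(\cdot,a)*\hat u_2(\cdot,b)$ has $L^2$ norm at most $f(a)g(b)$. It is supported in the translate of a fixed unit interval by $\omega(a)+\omega(b)$.

Plancherel's theorem therefore gives $\|u_1u_2\|_2^2\lesssim E(f,g)$, and Proposition 2 applies with frequencies $N_2\le N_1$. In general, $u_j$ is an orthogonal sum of $O(L_j)$ such pieces, and (10) follows by Cauchy–Schwarz.

For (11), fix $(\tau,p)$ and consider the points $(\tau',k,m)\in\operatorname{supp}\hat u_2$ that contribute to $\hat u_1*\hat u_2(\tau,p)$. There are $N_2$ choices of $k$. For each, (2) confines $(m-k\theta_p)^2$ to an interval of length $O(N_2\max(L_1,L_2))$. For each $(k,m)$, the variable $\tau'$ lies in a set of measure $O(\min(L_1,L_2))$. The total measure is thus
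$$
\lesssim N_2^{3/2}\max(L_1,L_2)^{1/2}\min(L_1,L_2)\le N_2^{3/2}(L_1L_2)^{3/4}.
$$
Cauchy–Schwarz gives (11). This bound does not use the restriction on slopes, so it also justifies the convergence of the integrals above.

Finally, write $\alpha=\frac9{20}+\frac3{10}\vartheta$ with $0<\vartheta<1$. The geometric mean of (10) and (11) with weights $1-\vartheta$ and $\vartheta$ gives the lemma with $\varepsilon=\vartheta/16$. ∎

## 4. The nonlinear estimate

Fix $s>-1/20$. Choose $\alpha\in(\frac9{20},\frac12)$ such that
$$
\kappa:=s+\tfrac12-\alpha>0.
$$
Let $\varepsilon$ be given by Lemma 5. Put $\beta=\alpha/2<1/4$ and $W(N,L)=(1+L/N^3)^\beta$. Define
$$
\|u\|_{X^{s,\gamma}}=\big\||\xi|^s\langle\sigma\rangle^\gamma\hat u\big\|_{L^2(\mathbb R\times\Gamma)},\qquad
X=X^{s,\frac12}\cap X^{s-3\beta,\frac12+\beta}\cap C_b(\mathbb R;H^{s,0}),
$$
$$
\|F\|_Y^2=\sum_N\Big(\sum_LN^sL^{-1/2}\,W(N,L)\,\|P_{N,L}F\|_2\Big)^2 .
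$$
Note that $W(N,L)\|P_{N,L}u\|_{X^{s,1/2}}\lesssim\|u\|_X$.

We write the nonlinearity with the higher frequency in the first argument:
$$
\mathcal N(u,v)=\sum_{N_1>N_2}\partial_x(P_{N_1}u\,P_{N_2}v)+\frac12\sum_{N_1}\partial_x(P_{N_1}u\,P_{N_1}v).
$$
For smooth $u$ we have $\mathcal N(u,u)=u\,\partial_xu$.

**Proposition 6.** *For $u,v\in X$ the series converges in $Y$, and*
$$
\|\mathcal N(u,v)\|_Y\lesssim[u,v]:=\|u\|_{X^{s,\frac12}}\|v\|_{X^{s,\frac12-\varepsilon}}+\|u\|_{X^{s,\frac12-\varepsilon}}\|v\|_X .
$$

*Proof.* Let $u_1=P_{N_1,L_1}u$ and $u_2=P_{N_2,L_2}v$ with $N_1\ge N_2$. We must sum the quantities
$$
\Theta=N_0^{1+s}L_0^{-1/2}\,W(N_0,L_0)\,\|P_{N_0,L_0}(u_1u_2)\|_2,\qquad N_0\lesssim N_1 .
$$
Let $N\sim N_1$ and $K$ be the largest and smallest of $N_0,N_1,N_2$. Choose $j\in\{0,1,2\}$ with $L_j$ maximal, and write $L_j=\lambda N^2K$. Let $L',L''$ be the other two modulations, and put $N'=\min_{i\ne j}N_i$.

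By Lemma 5 we may assume $\lambda\gtrsim1$. Since $L_0\le\lambda N^2N_0$, we have $W(N_0,L_0)\lesssim\lambda^{1/4}(N/N_0)^\alpha$. Duality and Lemma 5 now give
$$
\Theta\lesssim\mu\,\lambda^{-1/8}(L'L'')^{-2\varepsilon}\|u_1\|_{X^{s,\frac12}}\|u_2\|_{X^{s,\frac12}},\qquad
\mu=\frac{N_0^{1+s}}{N_1^sN_2^s\,NK^{1/2}}\Big(\frac{NN'}{N_0}\Big)^\alpha .
$$
There are two cases.

- If $N_0\ll N$, then $K=N_0$ and $N_1\sim N_2\sim N$. Using $N'\le N$, we get $\mu\lesssim N_0^\kappa N^{-2\kappa}$.
- If $N_0\sim N$, then $K\sim N_2$ and $\mu\sim N_2^{-\kappa}(N'/N_2)^\alpha$. For $j\ne2$ we have $N'\le N_2$. For $j=2$ we have $L_2\gtrsim N^2N_2$, and so $(N'/N_2)^\alpha\lesssim W(N_2,L_2)$.

Thus $\mu\lesssim\big(N_0/(N_1N_2)\big)^\kappa$, with an extra factor $W(N_2,L_2)$ when $j=2$. Moreover, $L'L''\ge L_2$ when $j\neq2$, and $L'L''\ge L_1$ when $j=2$. In all cases,
$$
\Theta\lesssim\Big(\frac{N_0}{N_1N_2}\Big)^\kappa\lambda^{-1/8}(L'L'')^{-\varepsilon}\,[P_{N_1}u,v].
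$$
The sums over $\lambda$, $L'$, $L''$ and $N_2$ are geometric. Hence
$$
\|P_{N_0}\mathcal N(u,v)\|_Y\lesssim\sum_{N_1\gtrsim N_0}(N_0/N_1)^\kappa\,[P_{N_1}u,v].
$$
Young's inequality in $\ell^2$ gives the estimate. The same bound for the tails in $N_1$ gives convergence. ∎

## 5. Proof of Theorem 1

Let $S(t)$ be the linear propagator, with symbol $e^{it\omega}$. Fix a real $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and put
$$
\psi_T(t)=\psi(t/T),\qquad\mathcal IF(t)=\psi(t)\int_0^tS(t-t')F(t')\,dt'.
$$

**Lemma 7.** *Let $0<T\le1$, $\nu>0$ and $0\le\gamma\le\frac12$. Then*
$$
\|\psi S(t)u_0\|_X\lesssim\|u_0\|_{H^{s,0}},\qquad\|\mathcal IF\|_X\lesssim\|F\|_Y, \tag{12}
$$
$$
\|\psi_Tu\|_{X^{s,\gamma}}\lesssim_\nu T^{\frac12-\gamma-\nu}\|u\|_X,\qquad\|\psi_Tu\|_X\lesssim_\nu T^{-\beta-\nu}\|u\|_X. \tag{13}
$$

*Proof.* The $X^{s,q}$ norm of $u$ is a weighted $\ell^2$ sum of the $H^q(\mathbb R)$ norms of the spatial Fourier coefficients of $S(-t)u(t)$. The first bound in (12) follows at once.

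For the second, let $g$ be a spatial Fourier coefficient of $S(-t)F(t)$. Its primitive is
$$
G(t)=\int_0^tg=\frac1{2\pi}\int\frac{e^{it\sigma}-1}{i\sigma}\,\hat g(\sigma)\,d\sigma .
$$
This function is continuous, and $|G|\lesssim\|\langle\sigma\rangle^{-1}\hat g\|_{L^1}$ on $\operatorname{supp}\psi$. For $0\le q\le1$,
$$
\|\psi G\|_{H^q}\lesssim\|\psi G\|_{L^2}+\|\psi'G+\psi g\|_{H^{q-1}}\lesssim\|\langle\sigma\rangle^{-1}\hat g\|_{L^1}+\|g\|_{H^{q-1}}.
$$
Taking $q=\frac12$ and $q=\frac12+\beta$, and summing over $\Gamma$, we obtain
$$
\|\mathcal IF\|_X\lesssim\big\||\xi|^s\langle\sigma\rangle^{-1}\hat F\big\|_{\ell^2_aL^1_\tau}+\|F\|_{X^{s,-\frac12}}+\|F\|_{X^{s-3\beta,\beta-\frac12}}\lesssim\|F\|_Y.
$$
The last step uses the triangle inequality in $L$ and Cauchy–Schwarz in $\tau$.

For (13), recall the Sobolev product inequality on $\mathbb R$:
$$
\|\varphi g\|_{H^q}\lesssim\|\varphi\|_{H^{q_1}}\|g\|_{H^{q_2}}\qquad\text{if }0\le q\le\min(q_1,q_2)\text{ and }q_1+q_2>q+\tfrac12 .
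$$
Apply it with $\varphi=\psi_T$, $q_1=q+\nu$ and $q_2=\max(q,\frac12)$, for $q\in\{\gamma,\frac12,\frac12+\beta\}$. Since $\|\psi_T\|_{H^{q_1}}\lesssim T^{1/2-q_1}$, and the bound in $C_b(\mathbb R;H^{s,0})$ is trivial, (13) follows. ∎

**The notion of solution.** For $0<T\le1$, let $X_T$ be the space of restrictions to $[-T,T]$ of elements of $X$, with the quotient norm. Each term of $\mathcal N(u,v)$ is local in time. Hence the distribution $\mathcal N(u,v)$ on $(-T,T)\times\mathbb T^2$ depends only on the restrictions of $u$ and $v$.

For $u\in X_T$ we interpret (1) in the sense of distributions, with
$$
u\,\partial_xu:=\mathcal N(u,u)=\lim_{N\to\infty}\tfrac12\partial_x\big((P_{\le N}u)^2\big).
$$
Integrating each Fourier coefficient in time shows that (1) is equivalent to $u=S(t)u_0+\mathcal I\mathcal N(u,u)$ on $[-T,T]$.

**A small bilinear map.** Define
$$
\mathcal B_T(u,v)=\mathcal I\mathcal N(\psi_Tu,\ \psi_{T^\varepsilon}v).
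$$
This agrees with $\mathcal I\mathcal N(u,v)$ on $[-T,T]$. The wider cutoff on $v$ reduces the loss caused by the weight in (13). Proposition 6 and Lemma 7, with $\nu=\varepsilon^2/4$, give
$$
\|\mathcal B_T(u,v)\|_X\lesssim\big(T^{-\nu}T^{\varepsilon(\varepsilon-\nu)}+T^{\varepsilon-\nu}T^{-\varepsilon(\beta+\nu)}\big)\|u\|_X\|v\|_X\lesssim T^{\varepsilon^2/2}\|u\|_X\|v\|_X . \tag{14}
$$

**Existence and dependence on the data.** Choose $T\le1$ so that $T^{\varepsilon^2/2}R$ is sufficiently small. By (12) and (14), for every complex $u_0$ with $\|u_0\|_{H^{s,0}}<2R$, the map
$$
u\mapsto\psi S(t)u_0+\mathcal B_T(u,u)
$$
is a $\frac12$-contraction of a fixed closed ball in $X$. Its fixed point solves (1) on $[-T,T]$ and is a Lipschitz function of $u_0$.

The Picard iterates starting from $0$ are continuous polynomials in $u_0$ and converge uniformly. The fixed point is therefore analytic in $u_0$. If $u_0$ is real, then so are the iterates and their limit.

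**Uniqueness.** Let $u,v\in X$ solve (1) on $[-T,T]$ with the same datum, and let $0<\delta\le T$. For every $z\in X$ that equals $u-v$ on $[-\delta,\delta]$, we have
$$
u-v=\mathcal B_\delta(z,u)+\mathcal B_\delta(v,z)\qquad\text{on }[-\delta,\delta].
$$
Applying (14) and taking the infimum over $z$ gives
$$
\|u-v\|_{X_\delta}\lesssim\delta^{\varepsilon^2/2}\big(\|u\|_X+\|v\|_X\big)\|u-v\|_{X_\delta}.
$$
Thus $u=v$ near $t=0$. By invariance under time translation, the set $\{t\in(-T,T):u(t)=v(t)\}$ is open. It is also closed in $(-T,T)$, so $u=v$ on $[-T,T]$. This proves (a) and (b).

**Agreement with Bourgain's flow.** If $u_0$ is a real trigonometric polynomial, Bourgain's solution $u$ is smooth. Then $\psi u\in X$, so by uniqueness $u$ is the solution constructed above.

For general real $u_0\in L^2$ in the ball, the Fourier truncations of $u_0$ stay in the ball and converge in both $L^2$ and $H^{s,0}$. Both flows are continuous, so they agree at $u_0$. Trigonometric polynomials are dense in the ball, so the continuous extension is unique. This proves (c). ∎

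**Remark.** As in [7], the period in $y$ plays no role. If $\eta$ ranges over $\ell\mathbb Z$ for some $\ell>0$, then points in a column are $\ell$-separated, and the nonzero integer in Lemma 3 becomes a nonzero element of $\ell\mathbb Z$. The proof of (a) and (b) is otherwise unchanged.
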